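\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{note}{Note}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HM}{\widehat{HM}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}

\title{Rational blow-down and negative surgeries on torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use rational blow-down along Seifert fibered spaces to show that
$\Sigma(2,3,7)$ is the only negative integer surgery on a nontrivial
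positive torus knot that bounds a rational homology ball, and that
$\Sigma(p,q,pqn+1)$ never bounds one unless $\{p,q\}$ is $\{2,3\}$ or
$\{2,5\}$. Both results rely on the Feehan--Leness theorem on
superconformal simple type, and so are conditional on the local gluing
hypothesis assumed in that theorem. Unconditionally, any further
rational ball would produce a counterexample to the
Mari\~no--Moore--Peradze conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Since the examples of S.~Akbulut, R.~Kirby, A.~Casson, J.~Harer,
R.~Fintushel and R.~Stern (see \cite{AK}, \cite{CH} and \cite{FS1}),
it has been a standing problem to decide which Seifert fibered spaces
bound smooth rational homology balls. The surgeries on the positive
torus knots $T_{p,q}$, $2\le p<q$, form a basic test case. The positive
integer surgeries that bound were listed by P.~Aceto, M.~Golla,
K.~Larson and A.~Lecuona \cite{AGLL}, following \cite{AG}. For negative
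integers, correction terms exclude every slope except $-1$ and $-4$, and
as far as we know these two slopes have remained open.

The Brieskorn spheres
\[
\Sigma(p,q,pqn+1)=S^3_{-1/n}(T_{p,q}),\qquad n\ge 1,
\]
present the same difficulty. They bound diagonal definite forms, their
correction terms vanish, and the invariant $R$ of \cite{FS2} is
negative. For even $n$ the Neumann--Siebenmann invariant vanishes as
well (see \cite{Sa}), so none of these tools even excludes a
contractible filling. The spheres $\Sigma(2,3,6n+1)$ do bound rational
balls for $n\le4$ (see \cite{FS1}, \cite{AK}, \cite{AL} and \cite{Fi}).
Obstructions to \emph{symplectic} rational balls are given in
\cite{ACM}.

In this paper we obtain a smooth obstruction from the generalized
rational blow-down of M.~Michalogiorgaki \cite{Mi}. Extending
\cite{FS3}, she showed with monopole Floer homology that
Seiberg--Witten invariants survive when one negative definite piece is
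exchanged for another along a monopole L--space. Our 3--manifolds are
not L--spaces, but the exchange only involves the top degree of their
Floer homology, which is small enough to control. We blow down a
blown-up K3 surface along a hypothetical rational ball, compute the
invariants of the result, and find that they violate a sum rule
proposed by M.~Mari\~no, G.~Moore and G.~Peradze \cite{MMP}. The
conclusions are the following.
\begin{itemize}
\item If $\Sigma(p,q,pqn+1)$ bounds a rational homology ball, then
$(p,q)=(2,3)$, or $(p,q)=(2,5)$ and $n\ge2$ (Corollary \ref{cor:1}).
For instance, $\Sigma(2,7,29)$ and $\Sigma(3,4,25)$ are nontrivial in the
homology cobordism group.
\item For an integer $N\ge1$, the manifold $S^3_{-N}(T_{p,q})$ bounds a
rational homology ball if and only if $(p,q,N)=(2,3,1)$ (Corollary
\ref{cor:2}). With \cite{AGLL}, this completes the list of integer
surgeries on torus knots that bound.
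\end{itemize}

These two statements are conditional. The sum rule is a theorem of
P.~Feehan and T.~Leness \cite{FL2}, whose published proof assumes a
local gluing hypothesis for $SO(3)$ monopoles, and we do not remove that
assumption. It enters only through Theorem \ref{thm:FL}. Everything
else, including the violation of the sum rule in Theorem
\ref{thm:violate}, is unconditional.

\section{Seiberg--Witten invariants and surgery along rational homology spheres}

This section collects the facts we need about Seiberg--Witten
invariants and monopole Floer homology, and extends the gluing theorem
of \cite{Mi} beyond L--spaces. Our general reference is \cite{KM}. All
manifolds are smooth, compact, connected and oriented.

\subsection{Seiberg--Witten invariants}

Let $X$ be a closed 4--manifold with $b_1=0$ and $b_2^+>1$. An
orientation of $H^2_+(X;\R)$ determines the invariant
$SW_X\colon Spin^c(X)\to\Z$. It is defined from a moduli space of formal
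dimension
\begin{equation}\label{eq:dim}
d(\s)=\tfrac14\bigl(c_1(\s)^2-2e(X)-3\sigma(X)\bigr),
\end{equation}
and $X$ has \textbf{\emph{simple type}} if $SW_X(\s)=0$ whenever
$d(\s)\ne0$. We orient $H^2_+(K3;\R)$ so that the spin structure $\s_0$
has invariant $1$, and use the same orientation for all manifolds
obtained from $K3$ below.

We need two forms of the \textbf{\emph{blow-up formula}} (see
\cite{FS4}, \cite{KMT} and \cite{Ba}). First, the invariant of
$K3\,\sharp\, m\CPb$ equals $1$ on the $2^m$ classes that are sums of
all the exceptional classes with arbitrary signs, and is zero otherwise.
We call these sums the basic classes. Second, if $N$ is closed with
$b_1(N)=b_2^+(N)=0$ and $c_1(\ft)^2=-b_2(N)$, then
\begin{equation}\label{eq:blowup}
SW_{K3\sharp N}(\s_0\,\sharp\,\ft)=1 .
\end{equation}

Suppose now that $b_2^+(X)$ is odd, and put
\[
c(X)=\tfrac14\bigl(e(X)+\sigma(X)\bigr)-\bigl(2e(X)+3\sigma(X)\bigr).
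\]
Choose an integral lift $w$ of $w_2(X)$ and set
$\eta(\s)=(-1)^{(w^2+w\cdot c_1(\s))/2}$. For a polynomial function
$\Phi$ on $H^2(X;\R)$, let
\[
S_X(\Phi)=\sum_{\s\in Spin^c(X)}\eta(\s)\,SW_X(\s)\,\Phi(c_1(\s)).
\]
Any two $spin^c$ structures satisfy $c_1(\s)-c_1(\s')=2y$ for an
integral class $y$, and $w\cdot y\equiv y^2 \pmod 2$. Hence
\begin{equation}\label{eq:sign}
\eta(\s)\,\eta(\s')=(-1)^{(c_1(\s)-c_1(\s'))^2/4}.
\end{equation}

\begin{definition}[\cite{MMP}]\label{def:sst}
$X$ has \textbf{superconformal simple type} if $S_X(\Phi)=0$ for every
polynomial $\Phi$ of degree at most $c(X)-4$.
\end{definition}

The definition is usually stated for $\Phi=\langle\,\cdot\,,h\rangle^i$
with $h\in H_2(X;\R)$ and $i\le c(X)-4$. These powers span the
polynomials in question. Mari\~no, Moore and Peradze conjectured that
simple type implies superconformal simple type. After the partial result
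of \cite{FKLM}, the following was proved.

\begin{theorem}[Feehan--Leness \cite{FL2}]\label{thm:FL}
Assume the local gluing hypothesis for $SO(3)$ monopoles
\cite[Hypothesis 7.8.1]{FL1}. Then every closed 4--manifold of simple
type with $b_1=0$ and odd $b_2^+\ge3$ has superconformal simple type.
\end{theorem}

\subsection{Monopole Floer homology}

Let $Y$ be a rational homology sphere, let $\fu\in Spin^c(Y)$, and let
$\F$ be $\Q$ or $\Z/2$. The Floer group $\HM(Y,\fu;\F)$ is a finitely
generated $\F[U]$--module of rank one, graded by a coset of $\Z$ in
$\Q$, with $\deg U=-2$. We shift all gradings so that the generator $1$
of $\HM(S^3;\F)=\F[U]$ has degree $0$. An element is \emph{torsion} if a
power of $U$ kills it.

A $spin^c$ cobordism $(W,\ft)$ between rational homology spheres with
$b_1(W)=b_2^+(W)=0$ induces a map on $\HM$ of degree
$\frac14(c_1(\ft)^2+b_2(W))$. The induced map on $\overline{HM}$ is an
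isomorphism (see \cite{KMOS} and \cite[Section 39.1]{KM}), so
non-torsion elements go to non-torsion elements. In particular, suppose
that $\partial N=Y$ and $b_1(N)=b_2^+(N)=0$. Removing a ball from $N$
and taking the image of $1$ gives a non-torsion element
\[
x(N,\ft)\in\HM(Y,\ft|_Y;\F),\qquad
\deg x(N,\ft)=\tfrac14\bigl(c_1(\ft)^2+b_2(N)\bigr).
\]

Let $Z$ be a 4--manifold with $\partial Z=-Y$, $b_1(Z)=0$ and
$b_2^+(Z)>1$, with a fixed orientation of $H^2_+(Z;\R)$. Since
$H^1(Y;\Z)=0$, $spin^c$ structures $\fz$ on $Z$ and $\ft$ on $N$ that
agree on $Y$ glue uniquely. The map $\overrightarrow{HM}$ of the
punctured $(Z,\fz)$ defines a linear functional $\lambda_{\fz}$ on
$\HM(Y,\fz|_Y;\Q)$. Its composition law
\cite[Sections 3.5, 3.6 and 27]{KM} gives
\begin{equation}\label{eq:pair}
SW_{Z\cup_Y N}(\fz\cup\ft)=\lambda_{\fz}\bigl(x(N,\ft)\bigr)
\end{equation}
for all $(N,\ft)$ as above. Here $\lambda_\fz$ inserts the power of $U$
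dictated by the degree, so \eqref{eq:pair} holds in every formal
dimension.

\begin{definition}\label{def:top}
The pair $(Y,\fu)$ has \textbf{top rank at most $r$} if the highest
nonzero graded piece of $\HM(Y,\fu;\Z/2)$ has dimension at most $r$ and
contains a non-torsion element.
\end{definition}

Monopole L--spaces have top rank at most $1$.

\subsection{Seiberg--Witten invariants after a rational blow-down}

For L--spaces and $r=1$, the next statement is the rational ball case of
\cite[Theorem 1]{Mi}.

\begin{theorem}\label{thm:glue}
Let $Y$ be the boundary of a rational homology ball $B$ and of a
4--manifold $P$ with $b_1(P)=b_2^+(P)=0$. Let $\ft\in Spin^c(B)$, and
suppose that $(Y,\ft|_Y)$ has top rank at most $r$. Suppose also that
$r$ structures $\fp_j\in Spin^c(P)$ extend $\ft|_Y$, satisfy
$c_1(\fp_j)^2=-b_2(P)$, and give elements $x(P,\fp_j)$ that are linearly
independent over $\Q$. Then there are rational numbers $a_j(\ft)$ with
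$\sum_j a_j(\ft)=1$ such that
\begin{equation}\label{eq:glue}
SW_{Z\cup_Y B}(\fz\cup\ft)=\sum_j a_j(\ft)\,SW_{Z\cup_Y P}(\fz\cup\fp_j)
\end{equation}
for every $Z$ as above and every $\fz$ with $\fz|_Y=\ft|_Y$.
\end{theorem}

\begin{proof}
Let $k$ be the highest degree of $\HM(Y,\ft|_Y;\Z/2)$. The element
$x(B,\ft)$ is nonzero and has degree $0$, so $k\ge0$. The punctured
$(-B,\ft)$ is a cobordism from $Y$ to $S^3$ whose map has degree $0$. It
sends a non-torsion element of degree $k$ to a nonzero element of
$\HM(S^3;\Z/2)$, so $k\le0$.

Thus the degree $0$ part has dimension at most $r$ over $\Z/2$, and by
universal coefficients also over $\Q$. The elements $x(P,\fp_j)$ have
degree $0$, so they form a basis of it over $\Q$. Write
\[
x(B,\ft)=\sum_j a_j(\ft)\,x(P,\fp_j).
\]
Applying $\lambda_\fz$ and using \eqref{eq:pair} gives \eqref{eq:glue}.

Finally, take $Z=K3\,\sharp\,(-B)$ and $\fz=\s_0\,\sharp\,\ft$. The
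closed manifolds $-B\cup_Y B$ and $-B\cup_Y P$ have $b_1=b_2^+=0$, and
the structures $\ft\cup\ft$ and $\ft\cup\fp_j$ on them have
$c_1^2=-b_2$. By \eqref{eq:blowup}, every invariant in \eqref{eq:glue}
then equals $1$. Hence $\sum_j a_j(\ft)=1$.
\end{proof}

\subsection{The top rank of negative surgeries on torus knots}

The next proposition is a standard computation. The full Heegaard Floer
homology of these manifolds is described in \cite{Ne}.

\begin{prop}\label{prop:top}
Let $K=T_{p,q}$. Then $S^3_{-1/n}(K)$ has top rank at most $n+1$. The
two $spin^c$ structures on $S^3_{-4}(K)$ that are not self-conjugate
have top rank at most $1$.
\end{prop}

\begin{proof}
By \cite{KLT}, $\HM(Y,\fu)$ and $HF^-(Y,\fu)$ are isomorphic as
relatively graded modules. We compute the latter over $\Z/2$ with the
mapping cone formula of \cite{OS3}. That formula is stated for $HF^+$,
which determines the graded module $HF^-$ of a rational homology sphere,
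and we use its $HF^-$ form.

Consider the slope $-a/b$ with $a,b>0$. The $spin^c$ structures
correspond to the residue classes of an integer $i$ modulo $a$. Since
$K$ is an L--space knot \cite{OS2}, every summand of the cone has
homology free of rank one. On generators, the map of the cone is
\[
\alpha_i\longmapsto U^{V_s}\beta_i+U^{V_s+s}\beta_{i-a},
\qquad s=\lfloor i/b\rfloor,
\]
where $V_s\ge0$ and $V_s+s=V_{-s}\ge0$. The slope is negative, so the
truncated cone has one more $\beta$ than $\alpha$ in each residue class.
The map is therefore injective, and $HF^-$ is its cokernel.

It follows that $HF^-$ is generated by the $\beta_i$. Each $\beta_i$ is
non-torsion, because it generates the rank one module obtained by
inverting $U$. Moreover,
\[
\deg\beta_i-\deg\beta_{i-a}=-2\lfloor i/b\rfloor .
\]

For $(a,b)=(1,n)$, this difference is positive for $i<0$, zero for
$0\le i<n$, and negative for $i\ge n$. The highest degree is thus
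spanned by $\beta_{-1},\beta_0,\dots,\beta_{n-1}$.

For $(a,b)=(4,1)$, the structures that are not self-conjugate correspond
to odd $i$. The difference $-2i$ is then never zero. The highest degree
is spanned by $\beta_{-3}$ in one class and by $\beta_{-1}$ in the other.
\end{proof}

\section{The topological constructions}

For a knot $K$, let $W_f(K)$ be the 4--ball with a 2--handle attached
along $K$ with framing $f$. The pieces that we blow down are built from
such traces inside blown-up K3 surfaces. The embeddings are supplied by
the following proposition, which is proved in the appendix.

\begin{prop}\label{prop:embed}
Let $K=T_{p,q}$, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $f=4$ and $(p,q)\ne(2,3),(2,5)$;
\item[(ii)] $f=2$ and $(p,q)=(2,5)$;
\item[(iii)] $f=0$.
\end{itemize}
Then, for some $u\ge0$, the trace $W_f(K)$ embeds in
$K3\,\sharp\,u\CPb$ so that a generator of its second homology maps to a
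nonzero class $C$ in the summand $H_2(K3;\Z)$.
\end{prop}

We write $G_1,\dots,G_u$ for the exceptional classes of these $u$
blow-ups, and identify homology with cohomology by Poincar\'e duality.

\subsection{Blowing down along $\Sigma(p,q,pqn+1)$}\label{sec:brieskorn}

Start from case (i) or (ii) of Proposition \ref{prop:embed}. Blow up $f$
points on the core disk of the 2--handle, with exceptional classes
$D_1,\dots,D_f$. The resulting disk has framing $0$. Take $n$ parallel
copies of it and blow up one point on each, with exceptional classes
$E_1,\dots,E_n$. We are now in
\[
X=K3\,\sharp\,(u+f+n)\CPb .
\]
Let $P\subset X$ be the union of the 4--ball with neighborhoods of the
$n$ disks. It is obtained by attaching $(-1)$--framed handles along $n$
Seifert push-offs of $K$. Hence
\[
Y=\partial P=S^3_{-1/n}(K)=\Sigma(p,q,pqn+1).
\]
The classes
\[
v_i=C-D_1-\dots-D_f-E_i,\qquad 1\le i\le n,
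\]
form a basis of $H_2(P;\Z)$, are pairwise orthogonal, and have square
$-1$. Put $Z=X-\operatorname{int}P$.

The basic classes of $X$ are
\[
\kappa=\sum_i\gamma_iG_i+\sum_i\delta_iD_i+\sum_i\epsilon_iE_i,
\qquad \gamma_i,\delta_i,\epsilon_i\in\{\pm1\}.
\]
With $\Delta=\delta_1+\dots+\delta_f$, we have
\begin{equation}\label{eq:eval}
\kappa\cdot v_i=\Delta+\epsilon_i .
\end{equation}
For $0\le j\le n$, let $\fp_j$ be the $spin^c$ structure on $P$ whose
first Chern class takes the value $-1$ on $v_1,\dots,v_j$ and $+1$ on
$v_{j+1},\dots,v_n$. Then $c_1(\fp_j)^2=-n=-b_2(P)$.

\begin{prop}\label{prop:indep}
The elements $x(P,\fp_0),\dots,x(P,\fp_n)$ are linearly independent
over $\Q$.
\end{prop}

\begin{proof}
Since $f$ is even, for each $j$ there is a basic class $\kappa_j$ with
$\Delta=0$ that restricts to $\fp_j$. Let $\fz_j$ be its restriction to
$Z$. The class $c_1(\fz_j\cup\fp_k)$ differs from $\kappa_j$ by $\pm2$
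times a sum of $|j-k|$ of the $v_i$. Its component in $H^2(K3)$ is
therefore $\pm2|j-k|C$. As $C\ne0$, this class is basic only when $j=k$.
By \eqref{eq:pair}, the matrix
$\bigl(\lambda_{\fz_j}(x(P,\fp_k))\bigr)$ is the identity.
\end{proof}

Suppose that $Y$ bounds a rational homology ball $B$, and let
$X'=Z\cup_Y B$. By Propositions \ref{prop:top} and \ref{prop:indep},
Theorem \ref{thm:glue} applies to every $\ft\in Spin^c(B)$, with the
structures $\fp_0,\dots,\fp_n$. The manifold $X'$ has $b_1=0$ and
$b_2^+=3$. The blow-down leaves $e+\sigma=8$ unchanged and raises
$2e+3\sigma$ by $b_2(P)$, so
\begin{equation}\label{eq:c1}
c(X')=u+f+2 .
\end{equation}

\subsection{Blowing down along $S^3_{-4}(T_{p,q})$}\label{sec:four}

Start from case (iii) of Proposition \ref{prop:embed}, and blow up four
points on the core disk, with exceptional classes $E_1,\dots,E_4$. This
gives
\[
P=W_{-4}(K)\subset X=K3\,\sharp\,(u+4)\CPb ,
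\]
where $H_2(P;\Z)$ is generated by $v=C-E_1-E_2-E_3-E_4$. Again put
$Y=\partial P$ and $Z=X-\operatorname{int}P$. The basic classes are
$\kappa=\sum\gamma_iG_i+\sum\epsilon_iE_i$, and
$\kappa\cdot v=\epsilon_1+\dots+\epsilon_4$.

Let $\fp_0$ and $\fp_1$ be the $spin^c$ structures on $P$ whose first
Chern classes take the values $2$ and $-2$ on $v$. Both have
$c_1^2=-1=-b_2(P)$. Their restrictions to $Y$ are distinct and conjugate
to each other.

\begin{prop}\label{prop:four}
If $Y$ bounds a rational homology ball $B$, then every
$\ft\in Spin^c(B)$ agrees on $Y$ with $\fp_0$ or with $\fp_1$.
\end{prop}

\begin{proof}
The other two $spin^c$ structures on $Y$ extend over $P$ with
$\langle c_1,v\rangle$ equal to $0$ and $4$. The corresponding elements
$x(P,\cdot)$ have degrees $\frac14$ and $-\frac34$. The Floer groups of
these two structures are therefore graded by $\frac14+\Z$, and cannot
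contain the nonzero element $x(B,\ft)$ of degree $0$.
\end{proof}

Given such a $B$, let $X'=Z\cup_Y B$. The elements $x(P,\fp_j)$ are
nonzero, so by Proposition \ref{prop:top}, Theorem \ref{thm:glue}
applies with $r=1$ to every $\ft$. Formula \eqref{eq:glue} holds with
$a_j(\ft)=1$ if $\fp_j|_Y=\ft|_Y$, and we set $a_j(\ft)=0$ for the other
index. As before, $b_1(X')=0$ and $b_2^+(X')=3$. This time
\begin{equation}\label{eq:c2}
c(X')=u+5 .
\end{equation}

\section{Computation of the Seiberg--Witten sums}

\begin{theorem}\label{thm:violate}
Let $Y$ be one of the following manifolds:
\begin{itemize}
\item[(i)] $\Sigma(p,q,pqn+1)$, with $n\ge1$ and $(p,q)\ne(2,3),(2,5)$;
\item[(ii)] $\Sigma(2,5,11)$;
\item[(iii)] $S^3_{-4}(T_{p,q})$, with $(p,q)$ arbitrary.
\end{itemize}
If $Y$ bounds a rational homology ball $B$, then the closed 4--manifold
$X'=Z\cup_Y B$ has $b_1=0$, $b_2^+=3$ and simple type, but it does not
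have superconformal simple type.
\end{theorem}

\begin{corollary}\label{cor:1}
Assume the gluing hypothesis of Theorem \ref{thm:FL}. If
$\Sigma(p,q,pqn+1)$ bounds a rational homology ball, where $2\le p<q$
and $n\ge1$, then either $(p,q)=(2,3)$, or $(p,q)=(2,5)$ and $n\ge2$.
\end{corollary}

\begin{proof}
In every other case, Theorem \ref{thm:violate}(i) or (ii) would
contradict Theorem \ref{thm:FL}.
\end{proof}

\begin{corollary}\label{cor:2}
Assume the gluing hypothesis of Theorem \ref{thm:FL}. For integers
$N\ge1$ and coprime $2\le p<q$, the manifold $S^3_{-N}(T_{p,q})$ bounds a
rational homology ball if and only if $(p,q,N)=(2,3,1)$.
\end{corollary}

\begin{proof}
The manifold $S^3_{-1}(T_{2,3})=\Sigma(2,3,7)$ bounds a rational ball by
\cite{FS1}.

Conversely, suppose that $S^3_{-N}(T_{p,q})$ bounds one. We first recall
the reduction to two slopes (see \cite{AG}). The number $N$ is a square
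$m^2$, and at least $m$ correction terms vanish \cite{OwS}. The mirror of
$T_{p,q}$ has $V_0=0$, so by \cite{NW} the correction terms are those of
$(-N)$--surgery on the unknot, namely
\[
\tfrac14\bigl(1-\rho^2/N\bigr),\qquad -N<\rho\le N,\quad
\rho\equiv N \pmod 2 .
\]
At most two of them vanish, so $N$ is $1$ or $4$. Theorems
\ref{thm:violate}(iii) and \ref{thm:FL} exclude $N=4$. For $N=1$,
Corollary \ref{cor:1} leaves only $(p,q)=(2,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:violate}]
In cases (i) and (ii) we use the construction of Section
\ref{sec:brieskorn}, with $f=4$ and with $f=2$, $n=1$ respectively. In
case (iii) we use Section \ref{sec:four}.

Since $c_1(\fp_j)^2=-b_2(P)$, formula \eqref{eq:dim} gives
$d(\fz\cup\ft)=d(\fz\cup\fp_j)$. As $X$ has simple type, \eqref{eq:glue}
shows that $X'$ has simple type too.

Identify $H^2(X';\R)$ with the orthogonal complement of $H_2(P;\R)$ in
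$H^2(X;\R)$, and write $\kappa^\perp$ for the orthogonal projection of
$\kappa$ to it. Let $\mathcal{B}_j$ be the set of basic classes of $X$
that restrict to $\fp_j$. If $\kappa\in\mathcal{B}_j$ and
$\ft|_Y=\fp_j|_Y$, then $\kappa|_Z\cup\ft$ is a $spin^c$ structure on
$X'$ with real first Chern class $\kappa^\perp$.

We first determine the signs $\eta$ of these structures. Let
$\kappa\in\mathcal{B}_j$ and $\kappa'\in\mathcal{B}_k$ differ in exactly
$l$ of their coefficients. In both constructions
$(c_1(\fp_j)-c_1(\fp_k))^2=-4|j-k|$, and so
\[
(\kappa^\perp-\kappa'^\perp)^2=-4l+4|j-k| .
\]
Let $\pi(\kappa)$ be the product of all the coefficients of $\kappa$. By
\eqref{eq:sign}, there is a single $\eta_0=\pm1$ such that
\[
\eta(\kappa|_Z\cup\ft)=\eta_0\,(-1)^j\,\pi(\kappa)
\]
for all $j$, all $\kappa\in\mathcal{B}_j$ and all $\ft$ with
$\ft|_Y=\fp_j|_Y$. Substituting \eqref{eq:glue} in the definition of
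$S_{X'}$ gives
\begin{equation}\label{eq:sum}
S_{X'}(\Phi)=\eta_0\sum_{\ft\in Spin^c(B)}\ \sum_j a_j(\ft)\,T_j(\Phi),
\end{equation}
where
\[
T_j(\Phi)=(-1)^j\sum_{\kappa\in\mathcal{B}_j}\pi(\kappa)\,\Phi(\kappa^\perp).
\]

The numbers $a_j(\ft)$ are unknown, but $\sum_j a_j(\ft)=1$. It
therefore suffices to find a polynomial $\Phi$ of degree at most
$c(X')-4$ for which $T_j(\Phi)$ is a nonzero number $T$ independent of
$j$. For then $S_{X'}(\Phi)=\eta_0\,T\,|Spin^c(B)|\ne0$.

To write down $\Phi$, choose $y\in H_2(K3;\R)$ with $y\cdot C=1$. The
classes $G_i$ are orthogonal to $H_2(P)$. So are the classes $y-D_i$ in
cases (i) and (ii), and the class $y-E_1$ in case (iii). Since
\[
\gamma_i=-\kappa\cdot G_i,\qquad
\delta_i=\kappa\cdot(y-D_i),\qquad
\epsilon_1=\kappa\cdot(y-E_1),
\]
in the respective cases these coefficients are values of linear
functions at $\kappa^\perp$. We denote the linear functions by the same
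letters, and put $\Gamma=\gamma_1\cdots\gamma_u$. The factor $\Gamma$ in
$\Phi$ cancels the same factor in $\pi(\kappa)$, so the sum over the
$\gamma_i$ contributes $2^u$ in each case.

\begin{itemize}
\item[(i)] Here $c(X')-4=u+2$ by \eqref{eq:c1}. Take
\[
\Phi=\Gamma\cdot(4-\Delta^2).
\]
By \eqref{eq:eval}, a class in $\mathcal{B}_j$ has $\Delta\in\{0,\pm2\}$,
and those with $\Delta=\pm2$ contribute nothing. There are six choices of
$(\delta_1,\dots,\delta_4)$ with $\Delta=0$, each with product $1$. For
each of them the $\epsilon_i$ are determined by $\fp_j$ and have product
$(-1)^j$. Hence $T_j(\Phi)=24\cdot2^u$ for every $j$.

\item[(ii)] Here $c(X')-4=u$ by \eqref{eq:c1}. Take $\Phi=\Gamma$. The
set $\mathcal{B}_0$ is defined by $\delta_1+\delta_2+\epsilon_1=1$, which
has three solutions, each with product $-1$. The set $\mathcal{B}_1$ is
defined by $\delta_1+\delta_2+\epsilon_1=-1$, which has three solutions,
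each with product $1$. Hence $T_0(\Phi)=T_1(\Phi)=-3\cdot2^u$.

\item[(iii)] Here $c(X')-4=u+1$ by \eqref{eq:c2}. Take
$\Phi=\Gamma\,\epsilon_1$. The sets $\mathcal{B}_0$ and $\mathcal{B}_1$
are defined by $\sum\epsilon_i=2$ and $\sum\epsilon_i=-2$. Each equation
has four solutions, all with product $-1$. The sum of $\epsilon_1$ over
the solutions is $2$ for the first equation and $-2$ for the second.
Hence $T_0(\Phi)=T_1(\Phi)=-2^{u+1}$.
\end{itemize}
In all three cases $S_{X'}(\Phi)\neq0$, so $X'$ does not have
superconformal simple type.
\end{proof}

\begin{note}
The families $\Sigma(2,3,6n+1)$ for $n\ge5$ and $\Sigma(2,5,10n+1)$ for
$n\ge2$ are not decided here. The adjunction inequality prevents an
embedding as in Proposition \ref{prop:embed} with $f\ge2$ for $T_{2,3}$,
or with $f\geq4$ for $T_{2,5}$. With the smaller framings that remain,
the constraints on the numbers $a_j(\ft)$ are too few for our argument.
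This is as it should be, since the first four spheres $\Sigma(2,3,6n+1)$
do bound rational balls.
\end{note}

\section{Appendix: cuspidal curves in K3 surfaces}

We prove Proposition \ref{prop:embed}, first for four small torus knots
and then in general. Let $C$ be a rational curve in a smooth complex
surface whose only singular point is a cusp with link $K$. Then a
regular neighborhood of $C$ is $W_f(K)$ with $f=C\cdot C$. In a K3
surface, the class of a complex curve is nonzero.

\subsection{The knots $T_{2,3}$, $T_{2,5}$, $T_{2,7}$ and $T_{3,4}$}

A cusp fiber of an elliptic K3 surface gives $W_0(T_{2,3})\subset K3$.

Next, consider the double cover
\[
w^2=x^5y+z\,g(x,y,z)
\]
of $\mathbb{CP}^2$, where $g$ is a general quintic. By Bertini's theorem
the branch sextic is smooth away from the base points $[0:1:0]$ and
$[1:0:0]$. It is also smooth at these points, because $g$ does not
vanish there. The cover is therefore a K3 surface. The preimage of the
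line $z=0$ is the rational curve $w^2=x^5y$. It has self-intersection
$2$ and a single singular point, with link $T_{2,5}$. This gives
$W_2(T_{2,5})\subset K3$.

Finally, consider the plane quartics defined by
\[
\varphi_1=y^3z-x^4,\qquad \varphi_2=(yz-x^2)^2-xy^3 .
\]
At $[0:0:1]$, the first has a cusp with link $T_{3,4}$. The second has a
cusp with link $T_{2,7}$, as one sees by setting $z=1$ and using $y-x^2$
as a local coordinate. Both cusps have $\delta$--invariant $3$, which no
curve of lower degree can carry and which equals the arithmetic genus of
a quartic. So both quartics are irreducible and rational, with no other
singular point.

For a general cubic $g$, the surface $\varphi_i+w\,g(x,y,z,w)=0$ in
$\mathbb{CP}^3$ is smooth. Away from the curve $\varphi_i=w=0$ this is
Bertini's theorem. At the smooth points of that curve
$d\varphi_i\ne0$, and at the cusp $g\ne0$. The surface is thus a K3
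surface containing the quartic as a hyperplane section, of
self-intersection $4$. This gives $W_4(T_{3,4})\subset K3$ and
$W_4(T_{2,7})\subset K3$.

\subsection{The remaining torus knots}

Suppose that $K$ is obtained from $K_0$ by changing a negative crossing
to a positive one. A diagram of $W_f(K_0)\,\sharp\,\CPb$ consists of
$K_0$ and a split $(-1)$--framed unknot. Slide the two strands of the
crossing over the unknot, as an antiparallel pair. This inserts a full
left-handed twist in the pair, which turns $K_0$ into $K$. The two slides
cancel algebraically, so the framing and the homology class of the handle
do not change. Hence
\[
W_f(K)\subset W_f(K_0)\,\sharp\,\CPb ,
\]
and the generator of $H_2(W_f(K))$ maps to the generator of
$H_2(W_f(K_0))$.

Now let $T_{a,b}$ and $T_{p,q}$ be torus knots with $a\le p$ and
$b\le q$, of genera $g_0$ and $g$. By a theorem of P.~Feller \cite{Fe},
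$T_{a,b}$ occurs in a minimal unknotting sequence of $T_{p,q}$. It is
therefore reached from $T_{p,q}$ by $g-g_0$ crossing changes. The
invariant $\tau$ of \cite{OS1} equals the genus on positive torus knots.
A crossing change lowers $\tau$ by at most one, and can lower it only if
the crossing was positive. So all $g-g_0$ changes are from positive to
negative, and
\[
W_f(T_{p,q})\subset W_f(T_{a,b})\,\sharp\,(g-g_0)\CPb ,
\]
with generator mapping to generator.

In case (i) of Proposition \ref{prop:embed}, take $(a,b)=(2,7)$ if $p=2$
and $(a,b)=(3,4)$ if $p\ge3$. Case (ii) was obtained directly above. In
case (iii), take $(a,b)=(2,3)$. This proves the proposition. \qed

\end{document}
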